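# Root-$n$ inference for integrated eigenvalues of a spot covariance matrix whose eigenvalues may repeat and cross

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study estimation of the integrated eigenvalues of the spot covariance matrix of an Itô semimartingale observed at $n$ equally spaced times. Existing limit theory requires the eigenvalues to form known groups that stay apart. We give an estimator that is root-$n$ consistent and asymptotically mixed normal when the multiplicities are unknown and the eigenvalues cross, possibly infinitely often. It comes with a consistent variance estimate, and it has the same asymptotic variance as the existing estimators where those apply. Our conditions restrict the time spent near ties, but not the time spent at ties. We also show that such a restriction is needed. If positive spacings below $x$ occupy expected time $O(x^\alpha)$, where $0<\alpha\le1$, then the minimax rate is $n^{-(1+\alpha)/(3+\alpha)}$ up to a logarithmic factor. Crossings of diffusive eigenvalues lie exactly at the threshold $\alpha=1$.

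## 1. Introduction

Principal component analysis is now widely applied to high-frequency data. The covariance matrix $c_t$ of such data changes over time, and its eigenvectors rotate. The variation explained by the $a$th component is therefore measured by the integrated eigenvalue $\int_0^1\lambda_a(c_t)\,dt$. Sums of the smallest integrated eigenvalues also measure the distance to a model with fewer Brownian factors [Jacod, Lejay and Talay (2008)].

Suppose we want a confidence interval for an integrated eigenvalue. Jacod and Rosenbaum (2013) obtained efficient root-$n$ estimators of $\int g(c_t)\,dt$ for smooth $g$. Aït-Sahalia and Xiu (2019) developed the corresponding theory for eigenvalues, and Chen, Mykland and Zhang (2020) and Chen (2024) allowed for noisy observations. These results concern simple eigenvalues, or averages over specified groups of repeated eigenvalues, that remain separated from the rest of the spectrum. Separation makes the functional smooth. Chen (2024, Section 5.1) points to the loss of differentiability as the obstacle to a limit distribution at a repeated eigenvalue.

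Separation is a substantial restriction. A factor model with isotropic residuals has a repeated eigenvalue whose multiplicity is unknown. Two uncorrelated assets with independent stochastic variances have eigenvalues that, with positive probability, cross infinitely often. Dovonon, Taamouti and Williams (2022) test hypotheses about the eigenvalue structure, and Reiß and Winkelmann (2023) test the rank of $c_t$ with and without a spectral gap. To our knowledge, no root-$n$ limit theorem for the integrated eigenvalues has been available under unknown multiplicities and crossings.

In this article we prove such a theorem. One estimator handles separated eigenvalues, persistent ties and crossings, without being told which of these occur. We also determine, up to logarithms, the best attainable rate when the process stays near ties for longer than a crossing diffusion does. That rate is polynomially slower than root-$n$.

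Several of our ingredients have precedents. Luedtke and van der Laan (2016) obtain a martingale by estimating a non-unique maximizer from past data only, and use a margin condition that exempts exact ties. Mies (2023) linearizes smooth integrated functionals at a lagged estimate. Pooling of tied sample eigenvalues appears in Anderson (1963) and Hall et al. (2009). Whitehouse et al. (2025) smooth a maximum under a condition on near ties, and Li, Liu and Xiu (2019) jackknife volatility functionals. The new difficulty is that a crossing produces a bias proportional to a local time, which has to be cancelled rather than bounded.

### Organization of article

Section 2 sets up the problem and Section 3 gives the minimax rates. Section 4 explains informally what goes wrong at ties and crossings. Section 5 defines the estimator and states the limit theorem. Section 6 verifies its conditions in standard models, and Section 7 concludes. The proofs are in the Appendix.

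## 2. Problem formulation

Fix $d\ge2$. We observe $X_0,X_{1/n},\dots,X_1$, where
$$X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s+J_t$$
takes values in $\mathbb R^d$. Here $W$ is a finite-dimensional Brownian motion in a filtration $(\mathcal F_t)$ and $J$ is a jump process. The spot covariance is $c_t=\sigma_t\sigma_t^\top$, and the returns are $R_i=X_{i/n}-X_{(i-1)/n}$.

Let $\mathbb S$ be the space of symmetric $d\times d$ matrices, with $\langle x,y\rangle=\operatorname{tr}(xy)$ and norm $|x|=\langle x,x\rangle^{1/2}$. The eigenvalues of $x$ are $\lambda_1(x)\ge\dots\ge\lambda_d(x)$, and $m_a(x)$ is the multiplicity of $\lambda_a(x)$. Our target is the random vector $\Psi$ with coordinates
$$\Psi_a=\int_0^1\lambda_a(c_t)\,dt,\qquad a=1,\dots,d.$$

The spacings of $x$ are $\Delta_p(x)=\lambda_p(x)-\lambda_{p+1}(x)$ for $1\le p<d$. They form a vector $\Delta(x)$, and each is 2-Lipschitz by Weyl's inequality. Define
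$$\gamma(x)=\min\big(\{\Delta_p(x):\Delta_p(x)>0\}\cup\{1\}\big).$$
Thus $\gamma(x)$ is always positive, and it is small only when two *distinct* eigenvalues are close.

## 3. A necessary condition for root-$n$ estimation

For $0<\alpha\le1$, let $\mathcal P(\alpha,K)$ consist of the models $X=\int\sigma\,dW$ such that:

- $|c_t|\le K$;
- $c$ is the sum of a martingale and an adapted process whose expected total variation is at most $K$;
- $E\int_0^1 1\{\gamma(c_t)\le x\}\,dt\le Kx^\alpha$ for $0<x<1$.

**Theorem 1.** *Let $r_n=n^{-(1+\alpha)/(3+\alpha)}$, and let $K$ exceed a constant depending only on $d$. For each $a$ there are $\kappa,C>0$ such that*
$$\liminf_{n\to\infty}\ \inf_{T_n}\ \sup_{\mathcal P(\alpha,K)}\Pr\big(|T_n-\Psi_a|\ge\kappa r_n\big)\ge\tfrac12$$
*and, for large $n$,*
$$\inf_{T_n}\ \sup_{\mathcal P(\alpha,K)}E|T_n-\Psi_a|\le Cr_n(\log n)^3 .$$
*The infima are over all estimators. The lower bound uses only models in which $c$ is a continuous, uniformly positive definite Itô process.*

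The semimartingale structure therefore does not by itself give the root-$n$ rate. Uniform root-$n$ estimation is impossible for every $\alpha<1$. The boundary case $\alpha=1$ is the one we most need, because a nondegenerate scalar diffusion that crosses zero spends time of order $x$ within $x$ of it.

## 4. Inference at ties and crossings

This section is motivation and is not used in the proofs.

### 4.1. The challenge

Estimate $c_t$ from a block of $k$ returns and substitute the result into $\lambda_1$. If $X$ is a planar Brownian motion, the bias is asymptotic to $\sqrt{\pi/(2k)}$. Movement of $c$ within blocks generally adds an error of order $k/n$. No choice of $k$ makes both errors $O(n^{-1/2})$.

A natural repair is to average estimated eigenvalues that lie within $\varepsilon$ of one another. To recognize ties we need $\varepsilon\gg k^{-1/2}$, and to control the movement of $c$ we need $k\lesssim\sqrt n$. Hence $\varepsilon^2\gg n^{-1/2}$. Now suppose that the signed difference $D_t$ of two eigenvalues is a crossing diffusion. Even with $c$ known, pooling causes the error
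$$\frac12\int_0^1|D_t|\,1\{|D_t|\le\varepsilon\}\,dt\approx\frac12L\varepsilon^2,$$
where $L$ is the occupation density of $D$ at zero. The repair for ties thus fails at crossings.

### 4.2. A thought experiment

If the last approximation were exact, we could eliminate $L$ by combining thresholds $\varepsilon$ and $2\varepsilon$ with coefficients $4/3$ and $-1/3$. We would still have to control sampling error. After smoothing the pooling rule, its second derivative is of order $1/(|D_t|\vee\varepsilon)$. This is large near a crossing, but its time integral grows only like $\log(1/\varepsilon)$. A jackknife that removes the second-order bias should then leave a negligible remainder.

## 5. Estimation of and inference for the integrated eigenvalues

### 5.1. The estimator

Fix a $C^\infty$ function $\omega:\mathbb R\to[0,1]$ that equals one on $[-1,1]$ and vanishes outside $(-2,2)$. For $\varepsilon>0$, put $\chi_0=\chi_d=1$ and
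$$\chi_p(x)=\omega\Big(2\sum_{i\le p<l}\omega\big((\lambda_i(x)-\lambda_l(x))/\varepsilon\big)\Big),\qquad 1\le p<d.$$
Then $\chi_p=0$ if $\Delta_p\le\varepsilon$, and $\chi_p=1$ if $\Delta_p\ge2\varepsilon$.

When $\Delta_p(x)>0$, let $\Pi_p(x)$ be the projection onto the first $p$ eigenvectors of $x$. Put $\Pi_0=0$ and $\Pi_d=I$. Define
$$Q_{pq}=\frac{\Pi_q-\Pi_p}{q-p},\qquad \pi_{pq}=\chi_p\chi_q\prod_{p<l<q}(1-\chi_l),$$
$$P^a_\varepsilon=\sum_{0\le p<a\le q\le d}\pi_{pq}Q_{pq},\qquad G^a=\frac{4P^a_\varepsilon-P^a_{2\varepsilon}}3 .$$
Terms with $\pi_{pq}=0$ are omitted. If the spectrum is cut after each position $p$ independently with probability $\chi_p$, then $\pi_{pq}$ is the probability that the group containing $a$ is $\{p+1,\dots,q\}$. In particular, these weights sum to one.

We use the tuning parameters
$$k=\lfloor\sqrt n/(\log n)^2\rfloor,\qquad h=k/n,\qquad \varepsilon=n^{-1/4}(\log n)^4. \tag{1}$$
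Fixed positive multiples of $k$ and $\varepsilon$ would serve equally well. With a truncation exponent $\varpi$ specified in (C1) below, set
$$\hat c_j=\frac1h\sum_{i=(j-1)k+1}^{jk}R_iR_i^\top1\{|R_i|\le n^{-\varpi}\},\qquad 1\le j\le B=\lfloor n/k\rfloor.$$
The weight for block $j$ is computed from the two preceding blocks:
$$H^a_j=2G^a\Big(\frac{\hat c_{j-2}+\hat c_{j-1}}2\Big)-\frac{G^a(\hat c_{j-2})+G^a(\hat c_{j-1})}2 .$$
Our estimator and its covariance estimate are
$$\hat\Psi_a=h\sum_{j=3}^B\langle H_j^a,\hat c_j\rangle,\qquad \hat V_{aa'}=2h\sum_{j=3}^B\operatorname{tr}\big(H^a_j\hat c_jH^{a'}_j\hat c_j\big).$$

### 5.2. Limit distribution and confidence intervals

We use four conditions.

**(C1)** $J$ is the sum of its jumps, and $\sum_{t\le1}|J_t-J_{t-}|^\beta<\infty$ almost surely for some $\beta\in(0,1)$. Also $1/(4-2\beta)<\varpi<1/2$.

**(C2)** $\sigma_t=\sigma_0+A_t+\int_0^tv_s\,dW_s$, where $v$ is predictable and $A$ is adapted, càdlàg and of finite variation. There are stopping times $\tau_l\uparrow\infty$ and constants $K_l$ such that $|b_t|+|\sigma_t|+|v_t|\le K_l$ for $t\le\tau_l$ on $\{\tau_l>0\}$, and
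$$E\int_{(s\wedge\tau_l,\,t\wedge\tau_l]}|dA|+E|v_{t\wedge\tau_l}-v_{s\wedge\tau_l}|^2\le K_l(t-s),\qquad s\le t.$$

**(C3)** Almost surely, $\sup_{0<x<1}x^{-1}\int_0^11\{\gamma(c_t)\le x\}\,dt<\infty$.

**(C4)** There is $\eta>0$ with the following property. For every continuous function $f$ on $[0,1]^{d-1}$ that vanishes at the vertices, the quantity
$$L_f(x)=\int_0^1f\big((\Delta(c_t)/x)\wedge1\big)\,dt$$
satisfies $L_f(2x)-2L_f(x)=O_P(x^{1+\eta})$ as $x\downarrow0$. The minimum is taken coordinatewise.

**Theorem 2.** *Under (C1) through (C4), $\sqrt n(\hat\Psi-\Psi)$ converges stably in law to a vector that, conditionally on $\mathcal F_1$, is centered Gaussian with covariance*
$$V_{aa'}=2\int_0^1\frac{\lambda_a(c_t)^2}{m_a(c_t)}\,1\{\lambda_a(c_t)=\lambda_{a'}(c_t)\}\,dt .$$
*Moreover, $\hat V\to V$ in probability.*

The next result follows from stable convergence and the delta method.

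**Corollary 3.** *Assume (C1) through (C4). Let $\vartheta$ be continuously differentiable on an open set that contains $\Psi$ almost surely, and suppose $\nabla\vartheta(\Psi)^\top V\nabla\vartheta(\Psi)>0$ almost surely. Then*
$$\frac{\sqrt n\,\{\vartheta(\hat\Psi)-\vartheta(\Psi)\}}{\{\nabla\vartheta(\hat\Psi)^\top\hat V\nabla\vartheta(\hat\Psi)\}^{1/2}}\rightsquigarrow N(0,1).$$

Wald intervals therefore have asymptotically exact coverage. This applies to a single $\Psi_a$, and to the share $\sum_{a\le r}\Psi_a/\sum_{a\le d}\Psi_a$ explained by the leading $r$ components.

When the eigenvalues form fixed, separated groups, $V$ is the covariance that Aït-Sahalia and Xiu (2019) obtain with the groups known. Not knowing the groups thus has no first-order cost at a fixed model. Crossings add no further term.

## 6. Discussion of the conditions of Theorem 2

### 6.1. Conditions (C1) and (C2)

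These conditions allow leverage, a singular $c_t$, and infinitely many jumps in both $X$ and $\sigma$. The bound on $v$ holds if $v$ is a continuous Itô process with locally bounded coefficients. It is stronger than the path regularity usually imposed for smooth functionals.

### 6.2. Conditions (C3) and (C4)

Condition (C3) is a pathwise version of the boundary case $\alpha=1$ in Theorem 1. Condition (C4) asks that the time spent in each configuration of near ties be approximately linear in the width of the configuration. Both hold in the two main situations.

**Theorem 4.** *Conditions (C3) and (C4) hold in each of the following cases.*

*(i) For some $\eta>0$, almost surely $\int_0^11\{\gamma(c_t)\le x\}\,dt=O(x^{1+\eta})$ as $x\downarrow0$. This is so, in particular, if $c$ is continuous and positive definite and the measure $\int_0^1\Pr(c_t\in\cdot)\,dt$ has a locally bounded Lebesgue density on the positive definite cone.*

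*(ii) The eigenvalues of $c_t$, in some order, are $U^1_t,\dots,U^m_t$, each repeated a fixed number of times. Here $U$ is a continuous Itô process with locally bounded drift. Its diffusion matrix is positive definite and is itself a continuous Itô process with locally bounded coefficients.*

Case (i) covers separated groups and stationary Wishart processes that stay positive definite. It also covers factor models $c_t=\Lambda_t\Lambda_t^\top+s_tI$ in which $\Lambda_t^\top\Lambda_t$ satisfies the hypotheses in the second sentence of (i).

Case (ii) covers $c_t=O_t\operatorname{diag}(U_t)O_t^\top$ with a rotating orthogonal matrix $O_t$. The entries of $U$ may, for example, be independent exponential Ornstein–Uhlenbeck processes, or square-root processes satisfying Feller's condition. Entries may be repeated, so whole eigenspaces can pass through one another.

## 7. Discussion and future work

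We have shown that integrated eigenvalues admit root-$n$ Wald inference without known multiplicities or spectral separation. We have also identified the occupation exponent below which the root-$n$ rate is lost.

The results have several limits. Theorem 2 concerns a fixed model and does not assert uniform coverage. We do not claim that (C4) is necessary, and the two bounds in Theorem 1 differ by a logarithmic factor. The choices in (1) are asymptotic, and their finite-sample calibration remains to be studied. Noisy or asynchronous observations would require further work.

## Appendix: Proofs

We fix $a$ and drop it from the weights. The symbol $\lesssim$ hides constants that do not depend on $n$, $\varepsilon$ or the block.

Let $g_p=\lambda_1+\dots+\lambda_p$, with $g_0=0$. This function is convex and Lipschitz, and its gradient is $\Pi_p$ wherever $\Pi_p$ is defined. Hence
$$g_{pq}(x)=\frac{g_q(x)-g_p(x)}{q-p}=\langle Q_{pq}(x),x\rangle$$
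has gradient $Q_{pq}$.

### A.1. Properties of the weights

Define
$$\Gamma(y)=\min\big(\{\Delta_p(y):\Delta_p(y)>\varepsilon/2\}\cup\{1\}\big).$$

**Lemma 5.** *Let $\varepsilon\le1/5$, and let $P$ be one of $P_\varepsilon,P_{2\varepsilon},G$. Fix $y\in\mathbb S$ and write $\Gamma=\Gamma(y)$, $\phi(x)=\langle P(x),y\rangle$ and $F(x)=\langle P(x),x\rangle$. The following hold uniformly in $y$.*

*(a) For all $x$, $|P(x)|\lesssim1$ and $|\phi(x)-\lambda_a(y)|\lesssim\varepsilon+|x-y|$.*

*(b) Cut the spectrum of $y$ at its spacings exceeding $\varepsilon/2$, and let $\{p+1,\dots,q\}$ be the group containing $a$. If $\Gamma\ge5\varepsilon$, then $P(x)=Q_{pq}(x)$ whenever $|x-y|\le\varepsilon/4$.*

*(c) $P$ is smooth. On the ball $|x-y|\le\varepsilon/4$, we have $|D^mP|\lesssim\Gamma^{-m}$ for $m\le3$, and*
$$|D\phi|\lesssim\varepsilon/\Gamma,\qquad |DF|\lesssim1,\qquad|D^2\phi|+|D^2F|\lesssim\Gamma^{-1},\qquad|D^3\phi|\lesssim\Gamma^{-2}.$$

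*(d) If $|x-y|\le\varepsilon/8$ and $|w-y|\le\varepsilon/8$, then for all $x',w'$,*
$$|\langle P(x'),w'\rangle-\langle P(x),w\rangle|\lesssim|x'-x|+|w'-w|.$$

*Proof.* Since $G$ is an affine combination of $P_\varepsilon$ and $P_{2\varepsilon}$, it suffices to treat these two.

On the support of $\pi_{pq}$, the spacings inside the group are at most $4\varepsilon$. Therefore $|g_{pq}-\lambda_a|\lesssim\varepsilon$ there, which gives (a). In (b), each spacing of $x$ is at most $\varepsilon$ or at least $4\varepsilon$, according to the pattern of $y$. This determines every $\chi_l(x)$ and proves the claim.

For (c), represent $\Pi_p$ by the resolvent integral along the vertical line through the middle of the gap. Differentiation gives
$$|D^m\Pi_p|\lesssim\int_{\mathbb R}(\Delta_p^2/4+t^2)^{-(m+1)/2}dt\lesssim\Delta_p^{-m},\qquad m\ge1.$$
Write $\omega(u)=\int\tilde\omega(t)e^{\mathrm itu}dt$, where $\tilde\omega$ decreases rapidly. At threshold one, the sum in the definition of $\chi_p$ equals
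$$\int\tilde\omega(t)\operatorname{tr}(\Pi_pe^{\mathrm itx})\operatorname{tr}\big((I-\Pi_p)e^{-\mathrm itx}\big)\,dt .$$
Because $|D^me^{\mathrm itx}|\lesssim|t|^m$, this expression has bounded derivatives on $\{\Delta_p>1/2\}$. Also $\chi_p$ vanishes on $\{\Delta_p\le1\}$. By scaling, $\pi_{pq}$ and $P$ are smooth on $\mathbb S$, with $m$th derivatives $O(\varepsilon^{-m})$.

We now use the identity $\phi(x)=F(x)+\langle P(x),y-x\rangle$.

If $\Gamma\ge5\varepsilon$, then on the ball $F=g_{pq}$ and $\nabla F=P=Q_{pq}$, and the spacings bounding the group are at least $\Gamma/2$. Hence $|D^mP|\lesssim\Gamma^{-m}$ and $D\phi(x)[u]=\langle DP(x)[u],y-x\rangle$. The stated bounds follow.

If $\Gamma<5\varepsilon$, then $\Gamma\asymp\varepsilon$, and it suffices to show that $|D^mF|\lesssim\varepsilon^{1-m}$ for $1\le m\le3$. Apply Leibniz's rule to $F=\sum\pi_{pq}g_{pq}$. Terms containing a derivative of $g_{pq}$ have the required size. Since $\sum\pi_{pq}=1$, the remaining term equals $\sum(g_{pq}-\lambda_a)D^m\pi_{pq}=O(\varepsilon^{1-m})$.

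For (d), boundedness of $P$ lets us assume $w'=w$. If $|x'-x|\ge\varepsilon/8$, apply (a) twice with $w$ in place of $y$. Otherwise the segment from $x$ to $x'$ lies in the ball in (c). On that ball, $\langle P(\cdot),w\rangle=\phi+\langle P(\cdot),w-y\rangle$ has derivative $O(\varepsilon/\Gamma)=O(1)$. ∎

### A.2. Proof of Theorem 2

Let $F(x)=\langle G(x),x\rangle$. Steps 1 to 4 prove the theorem with $\int_0^1F(c_t)\,dt$ in place of $\Psi_a$, using only (C1) to (C3).

For these steps we may localize. With $\tau=\tau_l$, stop $\sigma$ at $\tau$ and set $b=v=0$ after $\tau$. Set all three to zero on $\{\tau=0\}$. Condition (C3) is preserved, because a frozen matrix has $\gamma>0$.

By Itô's formula, $c=c_0+A'+N$, where $E\int_{(s,t]}|dA'|\lesssim t-s$. Here $N$ is a Brownian integral whose integrand is bounded and polynomial in $(\sigma,v)$.

Put $\delta=k^{-1/2}$. The choices in (1) give
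$$\sqrt h\lesssim\delta\asymp\varepsilon/(\log n)^3,\qquad h\log n+\delta^3/\varepsilon=o(n^{-1/2}). \tag{2}$$

**Step 1: removing jumps and drift.** Let $I_j=((j-1)h,jh]$, $\bar c_j=h^{-1}\int_{I_j}c_t\,dt$ and $X'=\int\sigma\,dW$. For $u\in((i-1)/n,i/n]$, put $\xi_u=X'_u-X'_{(i-1)/n}$. The realized covariance of $X'$ on block $j$, divided by $h$, equals $\bar c_j+e_j$, where
$$e_j=\frac1h\int_{I_j}\big(\xi_u\,dX_u'^\top+dX'_u\,\xi_u^\top\big).$$
This is an average of $k$ martingale differences with conditionally subexponential tails. Bernstein's inequality gives
$$\Pr(|e_j|>x\mid\mathcal F_{(j-1)h})\le C\exp\{-k\min(x,x^2)/C\}. \tag{3}$$

Write $\hat c_j=\bar c_j+e_j+\varrho_j$. We claim that
$$h\sum_j|\varrho_j|=o_P(n^{-1/2}). \tag{4}$$

Let $u_n=n^{-\varpi}$, and let $\jmath_i$ be the $i$th increment of $J$. With probability tending to one, every increment of $X-J$ has norm at most $u_n/2$. On this event, the truncated outer product of $R_i$ differs from the outer product of $R_i-\jmath_i$ by at most
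$$Cu_n(|\jmath_i|\wedge u_n)\le Cu_n^{2-\beta}|\jmath_i|^\beta .$$
By (C1) and subadditivity of $x^\beta$, the sum of these differences is $o_P(n^{-1/2})$.

For the drift, let $b^n$ equal, on each observation interval, the average of $b$ over the preceding interval, with $b^n=0$ on the first. Then $E\int|b-b^n|^2dt\to0$. The squared drift terms contribute $O(1/n)$ to (4). The cross terms between $b-b^n$ and $X'$ contribute $o(n^{-1/2})$ in expectation, by Cauchy–Schwarz. The cross terms between $b^n$ and $X'$ are martingale differences, and contribute $O((nk)^{-1/2})$. This proves (4).

**Step 2: occupation bounds on the grid.** For $j\ge3$, write
$$s=(j-3)h,\qquad y=c_s,\qquad\Gamma_j=\Gamma(y),\qquad E_j=E[\,\cdot\mid\mathcal F_s].$$
Let $\Omega_j$ be the event that $|e_{j-2}|$, $|e_{j-1}|$, $|e_j|$ and $\sup_{s\le t\le s+3h}|N_t-N_s|$ are all at most $\varepsilon/16$. By (2), (3) and the exponential inequality for continuous martingales, $\Pr(\Omega_j^c\mid\mathcal F_s)\lesssim n^{-10}$. Markov's inequality for $A'$ then gives
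$$\Pr(|c_t-y|>\varepsilon/8)\lesssim h/\varepsilon,\qquad s\le t\le s+3h. \tag{5}$$

If $|c_t-y|\le\varepsilon/8$, then $\gamma(c_t)\vee\varepsilon\le2\Gamma_j$. Indeed, a spacing of $y$ that exceeds $\varepsilon/2$ changes by at most $\varepsilon/4$, and so remains positive. Consequently
$$S_m:=h\sum_j\Gamma_j^{-m}\lesssim\int_0^1(\gamma(c_t)\vee\varepsilon)^{-m}dt+O_P(h\varepsilon^{-m-1}).$$
By (C3) and $h\lesssim\varepsilon^2$,
$$S_1=O_P(\log n),\qquad S_2=O_P(1/\varepsilon). \tag{6}$$

**Step 3: reduction to a martingale.** For $l=1,2,3$, put
$$\bar N_l=\frac1h\int_{I_{j-3+l}}(N_t-N_s)\,dt,\qquad z_l=e_{j-3+l}+\bar N_l,$$
suppressing the dependence on $j$. By (4) and the bound on $A'$,
$$h\sum_j\sum_{l=1}^3|\hat c_{j-3+l}-y-z_l|=o_P(n^{-1/2}). \tag{7}$$

Let $\tilde H_j$ be $H_j$ with $y+z_1$ and $y+z_2$ in place of $\hat c_{j-2}$ and $\hat c_{j-1}$. It is bounded and $\mathcal F_{(j-1)h}$-measurable. On $\bigcap_j\Omega_j$, apply Lemma 5(d) both to $\hat\Psi_a$ and to $\int F(c_t)\,dt$. The omitted edge blocks contribute $O(h)$, so
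$$\hat\Psi_a-\int_0^1F(c_t)\,dt=h\sum_j\langle\tilde H_j,e_j\rangle+h\sum_jT_j+o_P(n^{-1/2}), \tag{8}$$
where
$$T_j=\langle\tilde H_j-G(y),y\rangle+\langle\tilde H_j,\bar N_3\rangle-\frac1h\int_{I_j}\{F(y+N_t-N_s)-F(y)\}\,dt .$$

We first bound the relevant moments. Define
$$\rho_j^2=\frac1h\int_s^{s+3h}E_j\big(|\sigma_u-\sigma_s|^2+|v_u-v_s|^2\big)\,du .$$
Since $\sigma$ is bounded, $|\sigma_u-\sigma_s|^2\lesssim|A_u-A_s|+|\int_s^uv\,dW|^2$. Setting $v$ to zero after $\tau$ adds at most $C\Pr(s\le\tau<s+3h)$ to $E\rho_j^2$. Thus (C2) gives $h\sum_jE\rho_j^2\lesssim h$, and so $h\sum_j\rho_j=O_P(\sqrt h)$.

Given $\mathcal F_s$, the three noise terms $e_{j-3+l}$ are centered and mutually uncorrelated, with $p$th moments $O(\delta^p)$. The $\bar N_l$ are centered, with $p$th moments $O(h^{p/2})$.

Each $\bar N_l$ is an integral against $N$ with a deterministic weight in $[0,1]$. By Itô's isometry, its conditional covariance with a noise term is a weighted time average of terms $E_j[\xi_u\,\mathfrak p(\sigma_u,v_u)]$, where $\mathfrak p$ is a polynomial. Replacing $(\sigma_u,v_u)$ by $(\sigma_s,v_s)$ makes these terms zero, and $E_j|\xi_u|^2\lesssim1/n$. The covariance is therefore $O(n^{-1/2}\rho_j)$. It follows that
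$$|E_j[z_1\otimes z_2]|+|E_j[(z_1+z_2)\otimes\bar N_3]|\lesssim h+n^{-1/2}\rho_j . \tag{9}$$

Let $\phi=\langle G(\cdot),y\rangle$, $\bar z=(z_1+z_2)/2$ and $\zeta=|z_1|+|z_2|$. On $\Omega_j$, Taylor's formula and Lemma 5(c) give
$$\begin{aligned}
\langle\tilde H_j-G(y),y\rangle&=D\phi(y)[\bar z]+\tfrac12D^2\phi(y)[z_1,z_2]+O(\zeta^3/\Gamma_j^2),\\
\tilde H_j&=G(y)+DG(y)[\bar z]+O(\zeta^2/\Gamma_j^2),\\
F(y+N_t-N_s)-F(y)&=DF(y)[N_t-N_s]+O(|N_t-N_s|^2/\Gamma_j).
\end{aligned}$$
In the first line, the jackknife has cancelled the terms in $[z_1,z_1]$ and $[z_2,z_2]$.

The function $G$ is bounded and all coefficients above are $O(n)$. By Cauchy–Schwarz, $\Omega_j^c$ contributes $O(n^{-2})$ to the next two bounds. Using (9) for the mean, and the first-derivative bounds of Lemma 5(c) for the second moment, we obtain
$$|E_jT_j|\lesssim\frac{h+n^{-1/2}\rho_j}{\Gamma_j}+\frac{\delta^3}{\Gamma_j^2},\qquad E_jT_j^2\lesssim\frac{\delta^2\varepsilon^2}{\Gamma_j^2}+h .$$
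By (2), (6) and $\Gamma_j>\varepsilon/2$,
$$h\sum_j|E_jT_j|=O_P\big(h\log n+n^{-1/2}\sqrt h/\varepsilon+\delta^3/\varepsilon\big)=o_P(n^{-1/2}).$$

Split $h\sum_j(T_j-E_jT_j)$ according to $j$ modulo 3. Each part is a martingale, with predictable variation at most
$$C(h\delta^2\varepsilon^2S_2+h^2)=O_P(\varepsilon/n+h^2)=o_P(1/n).$$
Lenglart's inequality now shows that $h\sum_jT_j=o_P(n^{-1/2})$.

**Step 4: the limit.** Let $Q^a(x)$ be the projection onto the eigenspace of $\lambda_a(x)$, divided by $m_a(x)$. Put $H^n_t=\tilde H_j$ on $I_j$, and $H^n_t=0$ on the omitted edge blocks.

Fix $t\in(0,1)$ and let $t\in I_j$. With probability tending to one, $\Omega_j$ holds, $|c_t-y|\le\varepsilon/8$ and $\gamma(c_t)\ge5\varepsilon$. Lemma 5(b), centered at $c_t$, then gives $H^n_t=Q^a(c_t)$. By bounded convergence,
$$E\int_0^1|H^n_t-Q^a(c_t)|^4dt\to0. \tag{10}$$

Let $Z^n_t=\sqrt n\int_0^t(\xi_u\,dX_u'^\top+dX_u'\,\xi_u^\top)$. We use the central limit theorem for realized covariance [Jacod and Protter (2012), Theorem 5.4.2]. It states that $Z^n$ converges stably to a continuous process $Z$ that is conditionally centered Gaussian with independent increments, and that $\langle U,Z_t\rangle$ has conditional variance $2\int_0^t\operatorname{tr}(Uc_uUc_u)\,du$ for $U\in\mathbb S$.

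For a bounded progressively measurable process $U$, Itô's isometry and Cauchy–Schwarz give, uniformly in $n$,
$$E\Big(\int_0^1\langle U_t,dZ^n_t\rangle\Big)^2\lesssim\Big(E\int_0^1|U_t|^4dt\Big)^{1/2}.$$
The same bound holds for $Z$.

The leading term in (8) is $n^{-1/2}\int\langle H^n_t,dZ_t^n\rangle$. By (10) we may replace $H_t^n$ with $Q^a(c_t)$, and then approximate the latter in $L^4$ by simple predictable processes. This proves stable convergence to $\int\langle Q^a(c_t),dZ_t\rangle$, jointly in $a$. The conditional covariance is $2\int\operatorname{tr}(Q^ac_tQ^{a'}c_t)\,dt=V_{aa'}$.

Since $|DG|\lesssim1/\varepsilon$, (7) implies $h\sum_j|H_j-\tilde H_j|\to0$ in probability. Moreover, $h\sum|e_j|^2=O_P(\delta^2)$ and $h\sum|\varrho_j|^2\le h^{-1}(h\sum|\varrho_j|)^2=o_P(1)$. The step function with values $\hat c_j$ therefore converges to $c$ in $L^2(dt)$, in probability. Together with (10) and boundedness of the weights, this proves $\hat V\to V$.

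**Step 5: the pooling bias.** The function
$$\lambda_a(x)-\langle P_\varepsilon(x),x\rangle=\sum\pi_{pq}(x)\{\lambda_a(x)-g_{pq}(x)\}$$
depends continuously on the spacings alone. It is homogeneous of degree one in the spacings and $\varepsilon$ jointly.

Reducing a spacing that exceeds $2\varepsilon$ to $2\varepsilon$ leaves this function unchanged. No $\chi_p$ is affected, and any group containing that spacing has weight zero. The function also vanishes if every spacing is $0$ or $2\varepsilon$. It therefore equals $\varepsilon f((\Delta(x)/(2\varepsilon))\wedge1)$ for a fixed $f$ of the type in (C4). Hence
$$\Psi_a-\int_0^1F(c_t)\,dt=\frac{2\varepsilon}3\{2L_f(2\varepsilon)-L_f(4\varepsilon)\}=O_P(\varepsilon^{2+\eta})=o_P(n^{-1/2}).\qquad∎$$

### A.3. Proof of Theorem 4

**(i)** Condition (C3) is immediate. Condition (C4) follows from $|L_f(x)|\le\|f\|_\infty\int1\{\gamma(c_t)\le x\}\,dt$.

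For the second assertion, Lebesgue measure on $\mathbb S$ induces an eigenvalue density proportional to $\prod_{i<l}(\lambda_i-\lambda_l)$. For a compact subset $\mathcal K$ of the cone, it follows that $E\int1\{c_t\in\mathcal K,\gamma(c_t)\le x\}\,dt\lesssim x^2$. The Borel–Cantelli lemma along dyadic $x$ gives the bound $O(x^{3/2})$ almost surely. Each path lies in some member of a countable exhaustion of the cone by compact sets, so we may take $\eta=1/2$.

**(ii)** Localize so that $U$ and all coefficients are bounded and the diffusion matrix is uniformly positive definite. All integrals below are stopped accordingly.

For a pair $e=(i,l)$ with $i<l$, write $D^e=U^i-U^l$. The local time of a continuous semimartingale has a version that is càdlàg, and hence locally bounded, in the space variable [Revuz and Yor (1999), Theorem VI.1.7]. The occupation formula gives
$$\sup_{0<x<1}x^{-1}\int1\{|D^e_t|\le x\}\,dt<\infty\quad\text{almost surely}. \tag{11}$$
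This proves (C3).

We next show that, for $e\ne e'$,
$$\int1\{|D_t^e|\vee|D_t^{e'}|\le2y\}\,dt=O_P(y^{3/2})\qquad\text{as }y\downarrow0. \tag{12}$$
The pair $(D^e,D^{e'})$ has a continuous, positive definite diffusion matrix. Normalize the pair linearly so that this matrix starts at the identity, and restart whenever one of its eigenvalues leaves $(4/5,6/5)$. The number of resulting intervals is almost surely finite and does not depend on $y$. It suffices to treat each interval separately.

For $z\in\mathbb R^2$, put $r=y^2+|z|^2$. The function $r^{1/4}$ has gradient of norm at most $r^{-1/4}/2$, and Hessian $\frac12r^{-3/4}(I-\frac32zz^\top/r)$. Along the normalized process, its Itô drift is therefore at least
$$\tfrac14\big(\tfrac45-\tfrac35\big)r^{-3/4}-Cr^{-1/4}\ge\tfrac1{40}r^{-3/4}-C'.$$
Since $r^{1/4}$ is bounded, $E\int r^{-3/4}dt\lesssim1$ over the interval. This proves (12).

Now fix $f$, let $x$ be small and put $y=x^{4/5}$. Suppose that $|D^e|\le2x$ and that all other differences exceed $2y$ in absolute value, with a given sign pattern $\mathfrak s$. In this configuration,
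$$f((\Delta(c_t)/x)\wedge1)=f_{e,\mathfrak s}(D^e_t/x),$$
where $f_{e,\mathfrak s}$ is a fixed continuous function supported in $[-1,1]$. The same identity holds with $2x$ in the denominators. For impossible sign patterns set $f_{e,\mathfrak s}=0$.

The function $f_{e,\mathfrak s}(u/2)-2f_{e,\mathfrak s}(u)$ has integral zero. It can therefore be written as $\psi_{e,\mathfrak s}''(u)$, where $\psi_{e,\mathfrak s}$ is bounded and $\psi'_{e,\mathfrak s}$ is supported in $[-2,2]$. Define the cutoff
$$\kappa_{e,\mathfrak s}(U/y)=\omega(D^e/y)\prod_{e'\ne e}\{1-\omega(D^{e'}/y)\}1\{\operatorname{sign}D^{e'}=\mathfrak s_{e'}\}.$$
The function $\kappa_{e,\mathfrak s}$ is smooth, with bounded derivatives. Outside the times counted in (12), the integrand of $L_f(2x)-2L_f(x)$ equals
$$\sum_{e,\mathfrak s}\psi''_{e,\mathfrak s}(D^e_t/x)\,\kappa_{e,\mathfrak s}(U_t/y).$$
Both expressions are bounded, so the exceptional times contribute $O_P(y^{3/2})=O_P(x^{6/5})$.

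Fix $(e,\mathfrak s)$ and drop the subscripts. Put $\theta_t=d[D]_t/dt$ and $\Phi_t=x^2\psi(D_t/x)\kappa(U_t/y)$. Then $|\Phi|\lesssim x^2$, and the gradient of $\Phi$ in $U$ is $O(x)1\{|D|\le2y\}$. Itô's formula gives
$$\begin{aligned}d(\Phi_t/\theta_t)={}&\tfrac12\psi''(D_t/x)\kappa(U_t/y)\,dt+O(x/y)1\{|D_t|\le2x\}\,dt\\&+1\{|D_t|\le2y\}\big\{O(x+x^2/y^2)\,dt+O(x)\,dW_t\big\}.\end{aligned}$$
By (11) and Lenglart's inequality,
$$\int\psi''(D_t/x)\kappa(U_t/y)\,dt=O_P(x^2/y+x\sqrt y)=O_P(x^{6/5}).$$
Thus (C4) holds with $\eta=1/5$. ∎

### A.4. Proof of Theorem 1

In this proof we take
$$k=\lceil n^{2/(3+\alpha)}\rceil,\qquad h=k/n,\qquad\delta=k^{-1/2},$$
so that $h\asymp\delta^{1+\alpha}\asymp r_n$.

#### Lower bound

We compare a model with a hidden variance to one in which that variance is replaced by an interpolation of its posterior mean. This is related to the mimicking construction of Gyöngy (1986). Comparing mixtures that separate a nonsmooth functional is a standard method; see Lepski, Nemirovski and Spokoiny (1999).

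*The two models.* Let $M=\lfloor1/(2\delta)\rfloor$ and $t_*=Mh\sim\delta^\alpha/2$. Put $\ell_t=\delta+(t-t_*)^+/4$. Two coordinates of $X$ are given by
$$dX^1=dY+\ell_t\,dW^2,\qquad dX^2=dW^2,\qquad dY=\sqrt{1+Z_t}\,dW^1,$$
where $|Z_t|\le\delta$ and $Z_t=0$ for $t\ge t_*$. Their covariance matrix has eigenvalues
$$\Lambda_\pm(Z_t)=1+\tfrac12(Z_t+\ell_t^2)\pm\tfrac12\sqrt{(Z_t+\ell_t^2)^2+4\ell_t^2}.$$
The other coordinates are independent Brownian motions with variance $4$ or $1/4$, chosen so that $\lambda_a$ is $\Lambda_+$ or $\Lambda_-$.

Since $\Lambda_+-\Lambda_-\ge2\ell_t$, the time with $\gamma(c_t)\le x$ is zero for $x<2\delta$. Otherwise it is at most $t_*+Cx\lesssim x^\alpha$. It remains to define $Z$ on the first $M$ blocks. These blocks will be independent copies of one another, so we describe only $[0,h]$. Put $w(t)=\sin(\pi t/h)$.

In model 1, let $Z_t=\delta w(t)S$, where $S$ is a fair sign independent of $W$. Given $S$, the normalized increments $x_i=\sqrt n(Y_{i/n}-Y_{(i-1)/n})$ are independent $N(0,1+S\delta_i)$, where $\delta_i$ is the average of $\delta w$ over the $i$th interval. The posterior mean of $S$ after $i$ increments is $\tanh\theta_i$, where
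$$\theta_i=\sum_{l\le i}(\mu_lx_l^2-\nu_l),\qquad\mu_l=\frac{\delta_l}{2(1-\delta_l^2)},\qquad\nu_l=\frac12\operatorname{artanh}\delta_l .$$

In model 0, on the $i$th interval write $u=nt-(i-1)$ and $x(u)=\sqrt n(Y_t-Y_{(i-1)/n})$, and set
$$Z_t=\delta w(t)\tanh\theta(t),\qquad\theta(t)=\theta_{i-1}+\mu_ix(u)^2-\nu_iu .$$
On each interval this defines $Y$ by an equation with a bounded smooth coefficient, which has a unique strong solution.

In both models $Z$ is a continuous Itô process. In model 1 its total variation is $2M\delta\le1$. In model 0, note that $\mu_i=O(\delta)$ and $\mu_i-\nu_i=O(\delta^3)$. Per unit of $u$, the process $\theta$ therefore has drift $O(\delta^2)$ and diffusion coefficient $O(\delta|x(u)|)$. Also $dw/du=O(\delta^2)$. So $Z$ has drift $O(\delta^3(1+x(u)^2))$, and the expected total variation of its drift is $O(Mk\delta^3)=O(1)$. Both models belong to $\mathcal P(\alpha,K)$ for large $K$.

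*The observations have nearly the same law.* Condition on the previous increments, and put $s_0^2=1+\delta_i\tanh\theta_{i-1}$. We show that in either model the law of $x_i$ is within Hellinger distance $O(\delta^2)$ of $N(0,s_0^2)$, uniformly in the past.

In model 1, this law is a mixture of $N(0,1\pm\delta_i)$ with mean variance $s_0^2$. By Taylor's formula in the variance, the two densities differ by $O(\delta^2(1+x^4)e^{-x^2/(2+2\delta)})$. Their $\chi^2$ divergence is therefore $O(\delta^4)$.

In model 0, $dx(u)=s(u,x(u))\,d\tilde W_u$ for a Brownian motion $\tilde W$, where $s=1+O(\delta)$ and
$$|s-s_0|\lesssim\delta^2(1+x^2),\qquad|\partial_us|\lesssim\delta^2,\qquad|\partial_xs|\lesssim\delta^2|x| .$$
Let $\Xi(u,x)=\int_0^xs(u,z)^{-1}dz$. Then $\Xi(u,x(u))$ is a Brownian motion with added drift $\partial_u\Xi-\frac12\partial_xs=O(\delta^2|x(u)|)$. By the Girsanov entropy bound, its law at $u=1$ has Kullback–Leibler divergence $O(\delta^4)$ from $N(0,1)$.

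The law of $x_i$ is thus within Hellinger distance $O(\delta^2)$ of the density
$$(2\pi)^{-1/2}e^{-\Xi(1,x)^2/2}/s(1,x).$$
The logarithm of the ratio of this density to the $N(0,s_0^2)$ density is $O(\delta^2(1+x^4))$, and both densities are $O(e^{-x^2/4})$. Their Hellinger distance is therefore also $O(\delta^2)$.

By successive conditioning, the Hellinger affinity between the two joint laws of the increments of $Y$ is at least $(1-C\delta^4)^{Mk}\to1$. The remaining randomness in the observations is independent of these increments on $[0,t_*]$ and has the same law in both models. The total variation distance between the observation laws therefore tends to zero.

*The targets differ.* Consider $\Lambda_+$; the argument for $\Lambda_-$ is the same with signs reversed. For $t\le t_*$ and $|z|\le\delta$, we have $|\Lambda_+'|\le1$ and $\Lambda_+''(z)\ge1/(8\delta)$. Strong convexity gives
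$$E_1\Lambda_+(Z_t)-E_0\Lambda_+(Z_t)\ge\frac{\delta w(t)^2}{16}E_0\{1-\tanh^2\theta(t)\}-\delta|E_0\tanh\theta(t)|,$$
where the subscript on $E$ indicates the model.

A block has $\delta^{-2}$ steps, so $E_0\theta(t)^2\lesssim1$. The first expectation on the right is therefore bounded away from zero. The second is $o(1)$ uniformly in $t$. Indeed, $E_1\tanh\theta_{i-1}=0$, the laws of the increments are asymptotically equal in total variation, and $E_0|\theta(t)-\theta_{i-1}|\lesssim\delta$.

It follows that $|E_1\Psi_a-E_0\Psi_a|\gtrsim\delta t_*\asymp r_n$. In each model, independence of the blocks gives $\operatorname{Var}\Psi_a\le M\delta^2h^2=o(r_n^2)$.

Given an estimator, select the model whose mean target is nearer to it. The two error probabilities of this test sum to at least $1-o(1)$. For small $\kappa$, a testing error implies $|T_n-\Psi_a|\ge\kappa r_n$ outside an event of probability $o(1)$. This proves the lower bound.

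#### Upper bound

Let $\varepsilon=\delta\log n$, compute $\hat c_j=\bar c_j+e_j$ without truncation, and put
$$T_n=h\sum_{j=1}^B\langle P_\varepsilon(\hat c_j),\hat c_j\rangle .$$
Inequality (3) still holds. Write $y_j=c_{(j-1)h}$, and let $A'$ be the finite variation part of $c$. We call $h\sum_jE[\,\cdot\,]$ the average of a quantity indexed by $j$.

*A convexity bound.* For a convex function $g$ with bounded Lipschitz constant, choose a measurable subgradient and define
$$\mathcal D_g(x,y)=g(x)-g(y)-\langle\nabla g(y),x-y\rangle\ge0 .$$
For $t\in I_j$, the subgradient inequality at $c_t$ and the martingale property give
$$E\mathcal D_g(c_t,y_j)\le Eg(y_{j+1})-Eg(y_j)+CE\int_{I_j}|dA'| .$$
Summing over $j$ and applying Jensen's inequality, we obtain
$$h\sum_jE\mathcal D_g(\bar c_j,y_j)\le\sum_j\int_{I_j}E\mathcal D_g(c_t,y_j)\,dt\lesssim h. \tag{13}$$

The Jensen gap $h^{-1}\int_{I_j}g(c_t)\,dt-g(\bar c_j)$ lies between $0$ and $h^{-1}\int_{I_j}\mathcal D_g(c_t,y_j)\,dt$. Since $\lambda_a=g_a-g_{a-1}$, (13) gives
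$$E\Big|h\sum_j\lambda_a(\bar c_j)-\Psi_a\Big|\lesssim h. \tag{14}$$

*Spacings of block averages.* Note that $\Delta_p=2g_p-g_{p-1}-g_{p+1}$. For $\theta>0$, take
$$g=\max(2g_p,\ g_{p-1}+g_{p+1}+3\theta/2),$$
with the subgradient of a function attaining the maximum. If one of $\Delta_p(x),\Delta_p(y)$ is at most $\theta$ and the other is at least $2\theta$, then $\mathcal D_g(x,y)\ge\theta/2$.

By (13), this event has average probability $O(h/\theta)$ for $(x,y)=(\bar c_j,y_j)$. The same is true for $(c_t,y_j)$ with $t$ uniform on $I_j$. Comparing $\bar c_j$ with $y_j$, then $y_j$ with $c_t$, and using the occupation bound in $\mathcal P(\alpha,K)$, we find that
$$h\sum_j\Pr\big(\theta<\Delta_p(x_j)\le2\theta\big)\lesssim\theta^\alpha+h/\theta\qquad\text{for }x_j=y_j\text{ and for }x_j=\bar c_j . \tag{15}$$

*The estimation error.* Call block $j$ regular if, for every $p$, the spacings $\Delta_p(y_j)$ and $\Delta_p(\bar c_j)$ are either both at most $\varepsilon/2$ or both at least $5\varepsilon$. By the preceding bounds, irregular blocks have average probability $O(\varepsilon^\alpha+h/\varepsilon)$. Put
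$$\zeta_j=\langle P_\varepsilon(\hat c_j),\hat c_j\rangle-\lambda_a(\bar c_j)-\langle P_\varepsilon(y_j),e_j\rangle .$$
Lemma 5(a) gives $|\zeta_j|\lesssim\varepsilon+|e_j|$. By (3), blocks that are irregular or have $|e_j|>\varepsilon/4$ contribute $O(\varepsilon^{1+\alpha}+h)$ to the average of $|\zeta_j|$.

On every other block, Lemma 5(b) gives $P_\varepsilon=Q_{pq}$ at $\hat c_j$, $\bar c_j$ and $y_j$, with the same $p,q$. Expanding $g_{pq}$ at $\bar c_j$ yields
$$|\zeta_j|\lesssim\frac{\varepsilon^2}{\Gamma(\bar c_j)}+\sum_l\Delta_l(\bar c_j)1\{\Delta_l(\bar c_j)\le\varepsilon\}+\varepsilon\sum_{l\in\{p,q\}}|\Pi_l(\bar c_j)-\Pi_l(y_j)| .$$

For $0<l<d$ and any projection $\Pi$ of rank $l$, working in an eigenbasis of $x$ gives the standard curvature inequality
$$\langle x,\Pi_l(x)-\Pi\rangle\ge\Delta_l(x)\sum_{i>l}\Pi_{ii}=\tfrac12\Delta_l(x)|\Pi_l(x)-\Pi|^2 .$$
The last term in the bound on $|\zeta_j|$ is therefore at most a constant times $\varepsilon^2/\Gamma(\bar c_j)+\sum_l\mathcal D_{g_l}(\bar c_j,y_j)$.

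Now use (13), and sum (15) over dyadic $\theta$. Spacings below $h$ contribute $O(h)$, so
$$\begin{aligned}h\sum_jE|\zeta_j|&\lesssim\varepsilon^{1+\alpha}+h+\sum_{h\le\theta\le\varepsilon}(\theta^{1+\alpha}+h)+\sum_{\varepsilon/4\le\theta\le1}\frac{\varepsilon^2}\theta\Big(\theta^\alpha+\frac h\theta\Big)\\&\lesssim(\varepsilon^{1+\alpha}+h)\log n\lesssim r_n(\log n)^3 .\end{aligned}$$
Finally, $h\sum_j\langle P_\varepsilon(y_j),e_j\rangle$ is a sum of martingale differences with variance $O(1/n)$. Together with (14), this proves the upper bound. ∎
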